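\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\wh}{\widehat}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\El}{\mathrm{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\begin{document}
\title{A Quillen--Suslin theorem for modules that are not projective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A finitely generated locally free module over $R=k[x_1,\ldots,x_n]$ is determined by its rank, as Quillen and Suslin showed \cite{Q,S76}. If a module fails to be locally free along a closed set $Z$, one may hope that it is determined by its behaviour along $Z$. A test case is M.~P.~Murthy's question whether stably isomorphic reflexive $R$-modules are isomorphic. Mohan Kumar \cite{MK} proved that they are when $k$ is algebraically closed of characteristic zero, $Z$ is finite and the rank is at least $n$. He gave counterexamples in four variables, and in three variables over certain fields. This left open even the case of rank two over $\mathbb{C}[x,y,z]$.

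We classify all finitely generated $R$-modules that are locally free outside $Z$ and have rank at least $\dim Z+2$. Over an algebraically closed field of characteristic zero, rank $\dim Z+1$ is enough. The number of variables plays no role. Such a module is determined by its completion along $Z$ and one invariant in $K_1$ (Theorem \ref{main}), and we determine which completions and invariants occur (Theorem \ref{class}). In particular we obtain a necessary and sufficient condition for cancellation.

Over an algebraically closed field of characteristic zero this covers every reflexive module in at most four variables. It also shows that, in every rank and any number of variables, a module which is locally free outside a finite set is determined by its completions at those points, and that these may be prescribed at will (Theorem \ref{finite}). Finally we find, for every $k$ and $n$, whether Murthy's question has a positive answer: it does exactly when $n\le2$, or $n=3$ and $k$ is algebraically closed of characteristic zero (Theorem \ref{murthy}).

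For torsion-free modules in two variables, the uniqueness in Theorem \ref{finite} is due to Chase \cite{Ch}; Wiegand \cite{Wg} proved cancellation on smooth affine surfaces over such fields. The extensions of Bass' cancellation theorem to non-projective modules in \cite{DPY,Bai} require, for cancelling $R$, rank greater than $n$ and free summands at the singular points. That only the non-free locus should matter over a polynomial ring was seen by Lyubeznik \cite{Ly} for a different problem, that of counting generators. Among our tools, the comparison of a module with a free one modulo high powers of an element, and its combination with the double of a ring, come from the work of Lindel, Wiemers and Keshari on projective modules \cite{Li,Wm,Ke}. We apply them along a chain of cylinders joining $Z$ to the whole affine space.

\section{When a formal isomorphism is enough}

All modules are finitely generated. A module is {\em cancellative} if it is isomorphic to every module stably isomorphic to it. We fix a field $k$, the ring $R=k[x_1,\ldots,x_n]$ and a non-empty proper closed set $Z\subset\Af^n$ of dimension $d$, with radical ideal $I$. A hat denotes $I$-adic completion. A module over $R$ or $\wh R$ is {\em locally free outside $Z$} if it is free at all primes not containing $I$.

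Put $W=K_1(\wh R)/k^*$. Let $M,N$ be $R$-modules and $\phi:\wh M\to\wh N$ an isomorphism. Choose finite free resolutions of $M$ and $N$ over $R$, with bases. Then $\phi$ lifts to a homotopy equivalence of the completed resolutions. We write $\tau(\phi)\in W$ for its Whitehead torsion (see \cite{Ra}). Since $K_1(R)=k^*$, it does not depend on the choices. If the lift is an isomorphism of complexes, $\tau(\phi)$ is the alternating product of the classes of its components. Torsion is multiplicative for compositions and along short exact sequences of $R$-modules. It is trivial for isomorphisms defined over $R$, and for {\em shears}, that is, unipotent triangular automorphisms of a direct sum.

Our condition on the rank $r$ is the following. Note that it is inherited by larger integers.
\begin{itemize}
\item[$(*)$] Either $r\ge d+2$; or $r=d+1\ge2$, the field $k$ is algebraically closed and $r!\ne0$ in $k$.
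\end{itemize}

\begin{thm}\label{main}
Let $M,N$ be $R$-modules of rank $r$, locally free outside $Z$, and assume $(*)$. Then $M\cong N$ if and only if there is an isomorphism $\phi:\wh M\to\wh N$ with $\tau(\phi)=1$. Given such a $\phi$ and any $p\geq1$, there is an isomorphism $M\to N$ inducing the same map $M/I^pM\to N/I^pN$ as $\phi$.
\end{thm}

The proof needs several lemmas. In the first four, $r\ge2$, matrices have size $r+1$, and $y$ stands for a finite, possibly empty, set of variables. For an ideal $\fb$ of a ring $D$, let $\El(\fb)$ be the group generated by the elementary matrices $e_{ij}(b)$ with $b\in\fb$, and let $\El(D,\fb)$ be its normal closure in $\El(D)$. We use three known results.
\begin{itemize}
\item[(A)] If $B$ is noetherian and $\Lambda$ is a commutative cancellative monoid, then the elementary group acts transitively on unimodular columns of any length $\ge\max(3,\dim B+2)$ over $B[\Lambda]$. So stably free $B[\Lambda]$-modules of rank $r>\dim B$ are free. This is due to Suslin \cite[Theorem 7.2]{S77b} for polynomial and Laurent polynomial rings, and to Gubeladze \cite[Theorem 1.1]{Gu} in general.
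\item[(B)] If $B$ is an affine algebra of dimension $r$ over an algebraically closed field in which $r!\neq0$, then stably free $B[y]$-modules of rank $r$ are free. This is Suslin's theorem \cite{S77a} for $B$, combined with Wiemers' theorem \cite[Theorem 4.3]{Wm}.
\item[(C)] $\El(D,\fb^2)\subset\El(\fb)$; see \cite{Ti}.
\end{itemize}
Since $e_{ij}(bb')=[e_{i1}(b),e_{1j}(b')]$ for distinct $1,i,j$, it follows from (C) that every element of $\El(D,\fb^4)$ is a product of matrices $e_{i1}(b)$ and $e_{1j}(b)$ with $b\in\fb$.

\begin{lem}\label{double}
Let $B$ be noetherian, $b\in B$ and $D=B[\Lambda]$ with $\Lambda$ as in {\rm (A)}. Let $w\in D^{r+1}$ be unimodular with $w\equiv e_1\pmod b$.
\begin{enumerate}
\item If $\dim B<r$, then $\epsilon w=e_1$ for some $\epsilon\in\El(D,bD)$.
\item If $B$ is as in {\rm (B)} and $D=B[y]$, then $\epsilon w=e_1$ for some $\epsilon\in\GL_{r+1}(D)$ with $\epsilon\equiv1\pmod b$.
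\end{enumerate}
\end{lem}

\pf The ring $B'=B\times_{B/bB}B$ is a finite extension of $B$, and $B'[\Lambda]=D\times_{D/bD}D$. The column $(w,e_1)$ is unimodular over this ring. By (A) or (B), it is carried to $e_1$ by a matrix $(\epsilon_1,\epsilon_2)$, which in case (1) is a product of elementary matrices. Take $\epsilon=\epsilon_2^{-1}\epsilon_1$. It is congruent to $1$ modulo $b$. In case (1) the corresponding factors of $\epsilon_1$ and $\epsilon_2$ agree modulo the normal subgroup $\El(D,bD)$, so $\epsilon$ lies in this subgroup. \qed

\medskip
For a noetherian ring $D$ and $g\in D$, call the pair $(D,g)$ {\em good} if
\begin{itemize}
\item[(a)] stably free $D_g$-modules of rank $r$ are free, and
\item[(b)] for every $p$ there is an $L$ such that each unimodular $w\in D^{r+1}$ with $w\equiv e_1\pmod{g^L}$ is carried to $e_1$ by an element of $\El(D,g^pD)$.
\end{itemize}

\begin{lem}\label{good}
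\begin{enumerate}
\item If $(D_{\rm red},g)$ is good, so is $(D,g)$.
\item If $B$ is noetherian, $\dim B<r$ and $g\in B$, then $(B[y],g)$ is good.
\item Let $C$ be noetherian with $\dim C<r$. Let $C'=C[\theta]$ be an extension ring and let $h\in C$ satisfy $hC'\subset C$. Put $g=ht-h\theta\in C[t]$. Then $(C[t,y],g)$ is good.
\end{enumerate}
\end{lem}

\pf (1) Condition (a) is insensitive to nilpotents. For (b), take $L\ge p$ and lift the matrix found over $D_{\rm red}$ to $\El(D,g^pD)$. It carries $w$ to a column congruent to $e_1$ modulo $g^p$ whose first entry $u$ is a unit. Clear the other entries using $\El(g^pD)$. Then apply $\mathrm{diag}(u^{-1},u,1,\ldots,1)$, which lies in $\El(D,g^pD)$ by Whitehead's lemma.

(2) This follows from (A) and Lemma \ref{double}(1).

(3) Put $u=t-\theta$. The polynomial rings $D=C[t,y]$ and $D'=C[u,y]$ are subrings of $C'[t,y]=C'[u,y]$. Both contain $hC'[t,y]$, hence the ideal generated by $g=hu$ in $C'[t,y]$. Thus
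$$gD\subset D',\qquad gD'\subset D,\qquad D_g=D'_g=C_h[u,u^{-1},y],$$
and (a) follows from (A).

Given $p$, let $L=2p+2$ and let $w$ be unimodular over $D$ with $w\equiv e_1\pmod{g^{2L+1}D}$. Then $w\equiv e_1\pmod{g^{2L}D'}$. So $w$ is unimodular over $D'$, as one checks separately at primes containing and not containing $g$. The ring $D''=C[y]+u^LD'$ is a monoid ring over $C$, and $D'$ is integral over it. Hence $w$ is unimodular over $D''$, and $w\equiv e_1\pmod{h^{2L}D''}$. By Lemma \ref{double}(1) and (C), we have $\epsilon w=e_1$ for a product $\epsilon$ of matrices $e_{ij}(h^La)$ with $a\in D''$.

Let $\epsilon_0$ be obtained from $\epsilon$ by setting $u=0$. Then $\epsilon_0e_1=e_1$. Setting $u=0$ changes each $h^La$ by an element of $h^Lu^LD'=g^LD'$. Therefore, using (C) again,
$$\epsilon_0^{-1}\epsilon\in\El(D',g^LD')\subset\El(g^{p+1}D')\subset\El(g^pD).$$
This matrix carries $w$ to $e_1$. \qed

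\medskip
In the next two lemmas $M$ is an $R$-module of rank $r$, locally free outside $Z$, and $H=R\oplus M$. An element of a module is {\em unimodular} if some linear form takes the value $1$ on it. Let $\Gamma_p$ be the group of automorphisms of $H$ inducing the identity on $H/I^pH$. For a closed set $Y\supset Z$ with radical ideal $\fa$, consider the statement
\begin{itemize}
\item[$P(Y)$:] for every $p\ge1$ there is an $m$ such that each unimodular $v\in H$ with $v\equiv(1,0)\pmod{\fa^mH}$ is carried to $(1,0)$ by an element of $\Gamma_p$.
\end{itemize}
It holds trivially for $Y=\Af^n$, and we want it for $Y=Z$.

\begin{lem}\label{step}
Let $Y\supset Z$ be closed with radical ideal $\fa$, and let $g\in I$. If $(R/\fa,g)$ is good, then $P(Y)$ implies $P(Y\cap V(g))$.
\end{lem}

\pf Fix $p$, take $m$ from $P(Y)$, and let a bar denote reduction to $D=R/\fa^m$. The pair $(D,g)$ is good by Lemma \ref{good}(1). The module $M_g$ is projective and has a finite free resolution, so it is stably free. Hence $\overline M_g$ is free. As $M_g$ is projective, an isomorphism $D_g^r\to\overline M_g$ and its inverse lift to maps over $R_g$. Clearing denominators and multiplying by a further power of $g$, we obtain $R$-linear maps
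$$\alpha:R^r\to M,\qquad\beta:M\to R^r\qquad\mbox{with}\qquad\bar\alpha\bar\beta=g^c,\quad\bar\beta\bar\alpha=g^c$$
for some $c$. Put $T=1\oplus\bar\alpha:D^{r+1}\to\overline H$.

By (b) and the remark following (C), there is an $L\geq1$ such that each unimodular column congruent to $e_1$ modulo $g^L$ is carried to $e_1$ by a product of matrices $e_{i1}(g^{p+c}b)$ and $e_{1i}(g^{p+c}b)$. Number the basis of $R^r$ and the components $\beta_i$ of $\beta$ from $2$ to $r+1$. For $b\in R$, the map $T$ intertwines these two matrices with the reductions of
$$(a,x)\mapsto(a,\;x+ag^{p+c}b\,\alpha(e_i))\qquad\mbox{and}\qquad(a,x)\mapsto(a+g^pb\,\beta_i(x),\;x)$$
respectively. Both of these are in $\Gamma_p$.

Some power of the ideal of $Y\cap V(g)$ lies in $\fa^m+g^{L+c}R$. Let $v=(a,x)$ be unimodular and congruent to $(1,0)$ modulo this power, and write $\bar x=g^{L+c}x'$. Then $\bar v=Tw$, where $w=(\bar a,g^L\bar\beta x')\equiv e_1\pmod{g^L}$. The column $w$ is unimodular, because $\bar a$ is a unit at primes containing $g$ and $T$ is an isomorphism at the others. So there is a $\sigma\in\Gamma_p$ with $\sigma v\equiv(1,0)\pmod{\fa^mH}$. Now apply $P(Y)$ to $\sigma v$. \qed

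\begin{lem}\label{key}
If $(*)$ holds, then $P(Z)$ holds.
\end{lem}

\pf We first note the following.
\begin{itemize}
\item[$(\dagger)$] Let $X'\subset X\subset\Af^j$ be closed, with $\dim X<r$ and $Z\subset X'\times\Af^{n-j}$. Then $P(X\times\Af^{n-j})$ implies $P(X'\times\Af^{n-j})$.
\end{itemize}
Indeed, cut $X$ by the generators of the ideal of $X'$, one at a time. These generators lie in $I$, and Lemmas \ref{good}(2) and \ref{step} apply at each stage.

Let $Z_j\subset\Af^j$ be the closure of the projection of $Z$ to the first $j$ coordinates, and put $Y_j=Z_j\times\Af^{n-j}$. Then $Y_0=\Af^n$, $Y_n=Z$ and $Z_{j+1}\subset Z_j\times\Af^1$. The last set has dimension at most $d+1$. If $r\ge d+2$, then $(\dagger)$ shows that $P(Y_j)$ implies $P(Y_{j+1})$, and we are done.

So assume the second alternative in $(*)$. Then $r=d+1\le n$. Choose general linear coordinates. Then $R/I$ is finite over $S=k[x_1,\ldots,x_d]$. Over the fraction field of $S$ it becomes an \'etale algebra generated by $x_r$. Hence there is a non-zero $h\in S$ which multiplies $R/I$ into the image of $k[x_1,\ldots,x_r]$.

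Choose a non-zero $g\in k[x_1,\ldots,x_r]$ vanishing on $Z_r$. We claim that $P(V(g))$ holds. By (B), $M_g$ is free, so there are maps $\alpha:R^r\to M$ and $\beta:M\to R^r$ with $\alpha\beta=g^c$ and $\beta\alpha=g^c$. Put $T=1\oplus\alpha$ and $T'=g^c\oplus\beta$, so that $T'T=g^c$. Let $v$ be unimodular and congruent to $(1,0)$ modulo $g^{p+2c}$. As in Lemma \ref{step}, $v=Tw$ with $w$ unimodular and $w\equiv e_1\pmod{g^{p+c}}$. By Lemma \ref{double}(2) there is an invertible matrix $\epsilon=1+g^{p+c}\xi$ with $\epsilon w=e_1$. The endomorphism $\sigma=1+g^pT\xi T'$ of $H$ satisfies $\sigma T=T\epsilon$, so $\sigma v=(1,0)$. It is surjective at primes containing $g$ by Nakayama's lemma, and at the other primes because $T$ is an isomorphism there. So $\sigma\in\Gamma_p$, which proves the claim. The hypersurface $g=0$ in $\Af^r$ has dimension $r-1$, so $(\dagger)$ gives $P(Y_r)$.

Finally assume $P(Y_j)$, where $r\le j<n$. Let $C\subset C'=C[\theta]$ be the coordinate rings of $Z_j$ and $Z_{j+1}$, with $\theta$ the image of $t=x_{j+1}$. Then $\dim C=d<r$ and $hC'\subset C$. Let $X\subset Z_j\times\Af^1$ be defined by the polynomial $ht-h\theta\in C[t]$. It contains $Z_{j+1}$. Lemmas \ref{good}(3) and \ref{step} give $P(X\times\Af^{n-j-1})$. Over the open set $h\ne0$ of $Z_j$, the set $X$ is a graph. Also $\dim C/hC<d$, since $C/hC$ is finite over $S/hS$. So $\dim X\le d<r$, and $(\dagger)$ gives $P(Y_{j+1})$. \qed

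\medskip
We turn to the role of the torsion.

\begin{lem}\label{torsion}
Let $M$ be an $R$-module.
\begin{enumerate}
\item If $m\ge1$ and $\theta\in1+I^m\End(\wh M)$, then $\theta$ is an automorphism and $\tau(\theta)$ is represented by a unit in $1+I^m\wh R$.
\item If $M$ has positive rank and is locally free outside $Z$, then $\tau(\Aut\wh M)$ contains the image of $1+I^m\wh R$ for some $m$.
\end{enumerate}
\end{lem}

\pf The ideal $I\wh R$ lies in the Jacobson radical. For (1), write $\theta=1+\sum a_i\theta_i$ with $a_i\in I^m$ and lift each $\theta_i$ to the completed resolution. This gives a lift of $\theta$ whose components are matrices congruent to $1$ modulo $I^m$. Such a matrix is invertible and has the same class in $K_1$ as its determinant.

For (2), let $x\in M$, $\lambda\in M^*$ and $a\in I\wh R$. Shears reduce the endomorphism $\left(\begin{smallmatrix}1&-ax\\ \lambda&1\end{smallmatrix}\right)$ of $\wh M\oplus\wh R$ both to $(1+ax\lambda)\oplus1$ and to $1\oplus(1+a\lambda(x))$. So $1+ax\lambda\in\Aut\wh M$ has torsion $1+a\lambda(x)$. Let $\mathfrak t$ be the ideal generated by all $\lambda(x)$. Every element of $1+I\mathfrak t\wh R$ is a product of units $1+a\lambda(x)$, and $\mathfrak t$ contains a power of $I$. \qed

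\begin{lem}\label{stable}
Let $M,N$ be locally free outside $Z$ and let $\phi:\wh M\to\wh N$ be an isomorphism. Let $F=R^j$, where $j\ge d+3$ and $N$ is generated by $j$ elements. For every $m\ge1$ there are an isomorphism $\Phi:M\oplus F\to N\oplus F$ and a matrix $\gamma\in\GL_j(\wh R)$ with
$$\wh\Phi-(\phi\oplus\gamma)\in I^m\Hom(\wh M\oplus\wh F,\wh N\oplus\wh F).$$
If $\tau(\phi)=1$, we may take $\gamma=1$.
\end{lem}

\pf Completion commutes with $\Hom$. So we can choose $\alpha:M\to N$ with $\wh\alpha-\phi\in I^m\Hom(\wh M,\wh N)$. Then $\wh\alpha$ is an isomorphism, so $\alpha$ is one at all primes containing $I$. Hence $\coker\alpha$ is killed by $1-a$ for some $a\in I^m$. If $\pi:F\to N$ is onto, so is $(\alpha,a\pi):M\oplus F\to N$.

At primes containing $I$ this surjection splits, with kernel isomorphic to the localisation of $F$. At the other primes $M$ and $N$ are free. So it splits over $R$, and its kernel is projective of rank $j$, hence free. We obtain an isomorphism
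$$\Phi=\begin{pmatrix}\alpha&a\pi\\ \delta&\gamma\end{pmatrix}:M\oplus F\to N\oplus F.$$
Composing with the shear given by a map $N\to F$ that approximates $-\wh\delta\wh\alpha^{-1}$, we may assume that $\delta\in I^m\Hom(M,F)$. This is the required congruence, and it forces $\gamma\in\GL_j(\wh R)$.

Suppose that $\tau(\phi)=1$. Since $\tau(\wh\Phi)=1$, Lemma \ref{torsion}(1) shows that the class of $\gamma$ in $K_1(R/I^m)$ comes from $k^*$. The ring $R/I^m$ has dimension $d$ and $j\ge d+3$, so $\GL_j/\El_j\to K_1$ is bijective for it \cite{Ba,Va}. Modulo $I^m$, then, $\gamma$ is a product of a constant diagonal matrix and elementary matrices. So $\gamma\equiv\gamma_0\pmod{I^m}$ for some $\gamma_0\in\GL_j(R)$. Replace $\Phi$ by $(1\oplus\gamma_0^{-1})\Phi$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} An isomorphism over $R$ has trivial torsion. Conversely, let $\tau(\phi)=1$. Consider the assertion that, for every $p$, some isomorphism $M\oplus R^j\to N\oplus R^j$ induces the same map as $\phi\oplus1$ modulo $I^p$. It holds for large $j$ by Lemma \ref{stable}. We assume it for $j+1$ and prove it for $j$.

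Let $e$ be the last basis vector of $R^{j+1}$. Given $p$, apply Lemma \ref{key} to $M\oplus R^j$ to get an integer $m$, which we take to be at least $p$. Choose an isomorphism $\Phi:M\oplus R^{j+1}\to N\oplus R^{j+1}$ agreeing with $\phi\oplus1$ modulo $I^m$. Then $v=\Phi^{-1}(e)$ is unimodular and congruent to $e$ modulo $I^m$. So $\sigma v=e$ for an automorphism $\sigma$ which is the identity modulo $I^p$. The isomorphism $\Phi\sigma^{-1}$ sends $e$ to $e$ and agrees with $\phi\oplus1$ modulo $I^p$. Dividing by $Re$ gives the assertion for $j$. The case $j=0$ is the theorem. \qed

\section{Modules with a given completion}

For an $R$-module $M$ put
$$G(M)=W/\tau(\Aut\wh M).$$
This abelian group depends only on $\wh M$.

\begin{thm}\label{class}
Assume that $r$ satisfies $(*)$.
\begin{enumerate}
\item An $\wh R$-module is the completion of an $R$-module of rank $r$, locally free outside $Z$, if and only if it is locally free of rank $r$ outside $Z$ and has a finite free resolution.
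\item Let $M$ have rank $r$ and be locally free outside $Z$. Torsion gives a bijection from the isomorphism classes of modules $N$, locally free outside $Z$ and with $\wh N\cong\wh M$, onto $G(M)$. All these modules are stably isomorphic to $M$.
\item Such an $M$ is cancellative if and only if $\wh M$ is cancellative and $G(M)$ is trivial.
\end{enumerate}
\end{thm}

We need to split off free summands in a prescribed way along $Z$. For an element $v$ of a module $Q$, let $O(v)$ be the ideal $\{\lambda(v):\lambda\in Q^*\}$. Its formation commutes with localisation, and $O(v)+\fb$ is unchanged when an element of $\fb Q$ is added to $v$. We also use a standard consequence of prime avoidance.
\begin{itemize}
\item[(D)] If $D$ is noetherian, $\dim D<q$, $h\in D$ and $w\in D^q$, then some element of $w+hD^q$ is unimodular over $D_h$.
\end{itemize}
(Alter the entries in turn so that every prime containing the first $i$ of them, and not $h$, has height at least $i$.) The substitution at the end of the next proof follows Quillen and Lindel \cite{Q,Li}.

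\begin{lem}\label{split}
Let $\fa\subset R$ be an ideal with $\dim R/\fa\le d$, possibly the unit ideal. Let $Q$ be locally free of rank $\rho\ge d+2$ outside $V(\fa)$. If $v\in Q$ and $O(v)+\fa=R$, then $v+\fa Q$ contains a unimodular element.
\end{lem}

\pf We use induction on $n$, keeping the number $d$ fixed. The cases $n=0$ and $\fa=0$ are clear. Otherwise choose a non-zero $f_0\in\fa$ with $Q_{f_0}$ free. After a change of variables and scaling, $R=A[t]$ with $A=k[x_1,\ldots,x_{n-1}]$, and $f_0$ is monic in $t$. Put $f=tf_0$ and $J=\fa\cap A$. Then $\dim A/J\le d$. We alter $v$ four times by elements of $\fa Q$.

First, by induction applied to $Q/tQ$ and the image of $\fa$ in $A$, make $v$ unimodular in $Q/tQ$. As $Q$ is locally free outside $V(\fa)$, we then have $O(v)+t\fa=R$. The next two alterations are by elements of $t\fa Q$, so they preserve this equality.

Second, we arrange that $O(v)+JR=R$. Choose $h_1,\ldots,h_l\in t\fa$ defining $V(t\fa)$, with each $Q_{h_i}$ free. The sets $X_i=V(J,h_{i+1},\ldots,h_l)\subset\Af^n$ have dimension at most $d+1<\rho$, and $V(O(v))$ misses $X_0$. Suppose it misses $X_{i-1}=X_i\cap V(h_i)$. Choose a basis of $Q_{h_i}$ from $h_iQ$ and apply (D) on $X_i$. This lets us add an element of $h_iQ$ to $v$ so that $V(O(v))$ misses $X_i$. We end with $X_l=V(JR)$.

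Third, we arrange in addition that $O(v)$ contains a monic polynomial. Choose $u_1,\ldots,u_\rho\in fQ$ and $\lambda_1,\ldots,\lambda_\rho\in Q^*$ with $\lambda_i(u_j)=f^c\delta_{ij}$, where $c\geq1$. Adding $f^Lu_1$ to $v$, for large $L$, makes $\lambda_1(v)$ monic. The ring $D=R/(J,\lambda_1(v))$ then has dimension at most $d<\rho-1$. By (D), we may add a combination of $u_2,\ldots,u_\rho$ to $v$ so that $\lambda_2(v),\ldots,\lambda_\rho(v)$ generate the unit ideal of $D_f$. This does not change $\lambda_1(v)$. Any prime containing $O(v)+JR$ now contains $f$. But $v$ has only changed by an element of $fQ$, so there is no such prime. Since $R/O(v)$ is integral over $A/(O(v)\cap A)$, lying over gives $(O(v)\cap A)+J=A$. Choose $g\in J$ with $1-g\in O(v)$.

The module $Q_g$ is projective over $A_g[t]$ and becomes free on inverting the monic polynomial $f$. So it is free \cite{Q,S76}. Fix a basis, and let $v(t)\in A_g[t]^\rho$ be the column representing $v$. For a new variable $s$, write
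$$v((1-s)t)=v(t)+s\,w(s),\qquad w(s)\in Q_g[s].$$
For large $L$, the element $g^Lw(g^L)$ comes from $gQ$. So there is a $v'\in v+gQ$ which is represented over $R_g$ by $v((1-g^L)t)$. We have $O(v')+gR=O(v)+gR=R$. Over $R_g$, the entries of $v((1-g^L)t)$ generate an ideal containing $1-g$, because those of $v(t)$ do and $1-g\in A$. Modulo $1-g$ they are the entries of $v(0)$, which is unimodular since $O(v)+tR=R$. Hence $O(v')=R$. \qed

\begin{cor}\label{frame}
Let $Q$ be locally free of rank $r+j$ outside $Z$, where $r\ge d+1$. Let $\iota:\wh R^j\to\wh Q$ be a split injection and let $m\ge1$. Then there is a split injection $\iota':R^j\to Q$ congruent to $\iota$ modulo $I^m$, and the completion of $\coker\iota'$ is isomorphic to $\coker\iota$.
\end{cor}

\pf Let $\pi$ be a retraction of $\iota$. Any $\iota_1:\wh R^j\to\wh Q$ congruent to $\iota$ modulo $I$ is the composite of $\iota$ with the automorphism $1+(\iota_1-\iota)\pi$. So it is a split injection with isomorphic cokernel. We may therefore assume that $\iota$ is the completion of a map $R^j\to Q$. If $j\geq1$, then $O(\iota(e_1))+I^m=R$, and by Lemma \ref{split} we may assume that $\iota(e_1)$ is unimodular in $Q$. Pass to $Q/R\iota(e_1)$ and use induction on $j$. \qed

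\medskip
\noindent{\bf Proof of Theorem \ref{class}:} (1) The conditions are clearly necessary. Let $\mathcal M$ satisfy them. We first realise $\mathcal M$ up to free summands, in the manner of Horrocks \cite{Ho}. Let $F_\bullet$ be a finite free resolution of $\mathcal M$. Extend its dual $F_0^*\to F_1^*\to\cdots$ to the left by a free resolution of $\mathcal M^*$. We get a bounded above complex $K$ of finite free $\wh R$-modules, whose cohomology consists of the modules $\Ext^i(\mathcal M,\wh R)$ for $i\ge1$. These are killed by a power of $I$, so they are finitely generated over $R$.

Hence there is an $R$-linear quasi-isomorphism $L\to K$, with $L$ a bounded above complex of finite free $R$-modules. Completion does not change the cohomology of $L$. So $\wh L\to K$ is a quasi-isomorphism, and thus a homotopy equivalence. Put $Q=\coker((L^1)^*\to(L^0)^*)$. Outside $Z$ the complex $L$ is exact, hence locally split, so $Q$ is locally free there.

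Dualising the homotopy equivalence gives maps between $\wh Q$ and $\mathcal M$ which are inverse to each other up to maps factoring through free modules. As is standard, it follows that $\wh Q\oplus P_1\cong\mathcal M\oplus P_2$ with $P_1,P_2$ projective. We may take $P_1$ free. Since $\wh Q$ and $\mathcal M$ have finite free resolutions, $P_2$ is then stably free. Adding a free module to $Q$, we get $\wh Q\cong\mathcal M\oplus\wh R^j$. Corollary \ref{frame} now gives a direct summand of $Q$ with completion $\mathcal M$.

(2) Send $N$ to the class in $G(M)$ of $\tau(\phi)$, for any isomorphism $\phi:\wh M\to\wh N$. This is well defined, and it is injective on isomorphism classes by Theorem \ref{main}. Stable isomorphism follows from Lemma \ref{stable}.

For surjectivity, let $\gamma\in\GL_j(\wh R)$ and take $m$ as in Lemma \ref{torsion}(2). By Corollary \ref{frame} there is a split injection $(\iota_1,\iota_2):R^j\to M\oplus R^j$ congruent to $(0,\gamma)$ modulo $I^m$. Let $N$ be its cokernel and $\alpha:M\to N$ the natural map. The endomorphism $\left(\begin{smallmatrix}1&\iota_1\\0&\iota_2\end{smallmatrix}\right)$ of $M\oplus R^j$ completes to an automorphism with torsion $[\iota_2]$. A retraction of $(\iota_1,\iota_2)$ identifies its target with $N\oplus R^j$ over $R$, and it then takes the form $\left(\begin{smallmatrix}\alpha&0\\ *&1\end{smallmatrix}\right)$. So $\wh\alpha$ is an isomorphism with torsion $[\iota_2]$. By Lemma \ref{torsion}, $[\iota_2]=[\gamma]$ in $G(M)$.

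(3) A module $N$ stably isomorphic to $M$ is locally free outside $Z$, and $\wh N$ is stably isomorphic to $\wh M$. So the two conditions imply $N\cong M$, by (2). Conversely let $M$ be cancellative. Then $G(M)$ is trivial by (2). By (1), any $\wh R$-module stably isomorphic to $\wh M$ has the form $\wh N$ with $N$ locally free outside $Z$. Lemma \ref{stable}, applied after adding a free module to $M$ and $N$, shows that $N$ is stably isomorphic to $M$. So $N\cong M$ and $\wh N\cong\wh M$. \qed

\section{Isolated singularities and reflexive modules}

\subsection{Finitely many singular points}
Suppose that $Z$ is finite, so that $\wh R=\prod\wh R_i$ is a finite product of complete regular local rings. Then $K_1(\wh R)=\wh R^*$, and the torsion of an automorphism is its determinant, computed over the fraction fields of the $\wh R_i$. Thus
$$G(M)=\Big(\prod\wh R_i^*\Big)\Big/\Big(k^*\cdot\prod\det\Aut\wh M_i\Big).$$
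Over any field and in any rank $r\ge2$, this group classifies the modules locally isomorphic to $M$. It is killed by $r$, since multiplication by a unit $a$ has determinant $a^r$.

\begin{thm}\label{finite}
Let $k$ be algebraically closed of characteristic zero, $Z$ finite and $r\ge0$. Completion gives a bijection between
\begin{itemize}
\item isomorphism classes of $R$-modules of rank $r$, locally free outside $Z$, and
\item families of isomorphism classes of $\wh R_i$-modules of rank $r$, each locally free on the punctured spectrum.
\end{itemize}
Moreover, if $M$ is locally free outside $Z$ and $M\oplus L\cong N\oplus L$ for some finitely generated $R$-module $L$, then $M\cong N$.
\end{thm}

\pf Let $r\ge2$. A family as above is an $\wh R$-module of constant rank, so it has a finite free resolution. Every unit of $\wh R_i$ is an $r$th power by Hensel's lemma, so $G(M)$ is trivial. Theorem \ref{class} gives the bijection.

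For $r=0$ the modules have finite length and the claim is clear. For $r=1$, the map $M\to M^{**}\cong R$ presents $M$ as an extension of an ideal $J$ by a module $T$, where $T$ and $R/J$ are supported on $Z$. The same holds over each $\wh R_i$. Both $J$ and $T$ correspond to arbitrary families of their completions, and $\Ext^1(J,T)=\bigoplus\Ext^1(\wh J_i,\wh T_i)$. This gives surjectivity. An isomorphism $\wh M_i\to\wh N_i$ acts on $\wh J_i$ by a unit, which we may scale to $1$. This gives injectivity.

In the last assertion, the Krull--Schmidt theorem shows that $M$ and $N$ have isomorphic completions at every maximal ideal. So $N$ is locally free outside $Z$, and the bijection applies. \qed

\medskip
For $n\ge2$, the case of reflexive modules says that a vector bundle on $\Af^n-Z$ is determined by its restrictions to the punctured formal neighbourhoods of the points of $Z$. These restrictions are subject only to having the same rank.

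\subsection{Four variables}
Let $k$ be algebraically closed of characteristic zero and $R=k[x,y,z,t]$. A reflexive $R$-module which is not free has rank at least two and is locally free outside a set of dimension at most one. So Theorems \ref{main} and \ref{class} apply to all such modules. We work out one family.

Let $f\in k[z,t]$ be squarefree and non-constant, and put $I=(x,y,f)$ and $B=R/I$. Let $M$ be the cokernel of the column $v=(x,y,f):R\to R^3$. Every linear form on $\wh M$ takes values in $I\wh R$, since the relations among $x,y,f$ are the Koszul relations. Therefore, in any isomorphism $\wh M\oplus F\to\mathcal N\oplus F$ with $F$ free, the component $F\to F$ is invertible. Gaussian elimination then gives $\wh M\cong\mathcal N$. So $\wh M$ is cancellative, and $G(M)$ classifies the modules stably isomorphic to $M$.

An automorphism of $\wh M$ lifts to a unit $a$ and a matrix $\psi\in\GL_3(\wh R)$ with $\psi v=av$. The entries of $v$ form a basis of $I/I^2$, so $\psi\equiv a\pmod I$. The torsion $[\psi]/a$ thus maps to $a^2$ in $K_1(B)$. Conversely, scalars give all squares of units. The map $K_1(\wh R)\to K_1(B)$ is onto, and its kernel $1+I\wh R$ consists of squares. Hence
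$$G(M)\cong SK_1(B)\times B^*/(B^*)^2.$$

For $f=zt-1$ this group has order two. So the two modules of \cite[\S3.1]{MK} make up their whole stable isomorphism class. For the cusp $f=z^2-t^3$ we have $B^*=k^*$ and, by Krusemeyer \cite{Kr}, $SK_1(B)\cong\Omega^1_{k/\mathbb Q}$. This module is therefore cancellative over $\overline{\mathbb Q}$, while over $\mathbb C$ its stable isomorphism class contains uncountably many non-isomorphic modules.

\subsection{Three variables, and Murthy's question}

\begin{thm}\label{murthy}
All reflexive modules over $k[x_1,\ldots,x_n]$ are cancellative if and only if either $n\le2$, or $n=3$ and $k$ is algebraically closed of characteristic zero.
\end{thm}

\pf For $n\le2$ reflexive modules are free. For $n\ge4$ there are counterexamples over every field \cite[\S3.1]{MK}. Let $R=k[x,y,z]$. Reflexive modules are then locally free outside a finite set, so Theorem \ref{finite} settles the case where $k$ is algebraically closed of characteristic zero.

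For the other fields we use the modules of \cite[\S3.2]{MK}, with a polynomial that need not be irreducible. Let $q\in k[x]$ be non-constant, let $r\ge2$, and put $J=(q,y,z)$ and $B=R/J$. Let $M$ be the cokernel of
$$v=(q^{r-1},q^{r-2}y,\ldots,y^{r-1},z):R\to R^{r+1}.$$
It is reflexive of rank $r$ and locally free outside $Z=V(J)$. Every relation among the entries of $v$ has coefficients in $J$. So an automorphism of $\wh M$ lifts to a pair $(a,\psi)$ with $\psi\equiv a\pmod J$, and its determinant is $a^r$ modulo $J$. Thus $G(M)$ maps onto $B^*/k^*(B^*)^r$. By Theorem \ref{class} it suffices to make this quotient non-trivial.

In characteristic $p>0$ take $q=x^p$ and $r=p$, as in \cite{MK}; the class of $1+x$ is non-trivial. Now let $k$ have characteristic zero and not be algebraically closed. There are a prime $r$ and a finite Galois extension $K/k$, of degree divisible by $r$, which contains the $r$th roots of unity. Let $L$ be the fixed field of a subgroup of order $r$. These roots of unity generate an extension of $L$ of degree dividing both $r$ and $r-1$, so they lie in $L$. Kummer theory gives $L^*\ne(L^*)^r$. Take for $q$ a product of two distinct monic irreducible polynomials, each with residue field $L$. Then $B=L\times L$, and the ratio of the two components maps $B^*/k^*(B^*)^r$ onto $L^*/(L^*)^r$. \qed

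\subsection{The bound on the rank}
Over a general field, the bound $d+2$ in Theorem \ref{main} cannot be lowered. Take $k=\mathbb R$, $d$ odd, $r=d+1$ and $n\ge d+2$. Let $Z$ be the unit sphere in the first $r$ coordinates, and let $x$ be the column $(x_1,\ldots,x_r)$. The reflection
$$\gamma=1-2xx^{T}/(x^Tx)\in\GL_r(\wh R)$$
has class $-1$ in $K_1(\wh R)$. Let $M$ and $N$ be the kernels of the rows $e_1^T$ and $e_1^T\gamma$, viewed as maps $R^r\to R/I$. Then $\gamma$ restricts to an isomorphism $\wh N\to\wh M$ and induces the identity on $R/I$. So this isomorphism has trivial torsion.

Suppose that $M\cong N$. Since $I$ has height at least two, the isomorphism extends to a matrix $\sigma\in\GL_r(R)$, and $e_1^T\gamma\sigma\equiv ue_1^T\pmod I$ for a unit $u$ of $R/I$. As $\mathbb R^n$ is contractible, $\sigma$ is homotopic to a constant on the real sphere $S^d$. So $e_1^T\gamma:S^d\to\mathbb R^r-0$ would be null-homotopic. But for odd $d$ this map has degree $\pm2$.

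Thus the rank $d+1$ requires some hypothesis on the field. We have not determined the best bound over algebraically closed fields when $d\ge2$, and we prove no classification in ranks $r\le d$. The argument also relies on the cylinders available in affine space, so it does not address the question in \cite{MK} about rank $\dim R-1$ over other affine domains.

\end{document}
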